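# Decay law for excited many-body states at any strength of a random two-body interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with error bounds, the return probability $W(t)$ of a basis state of Fermi-particles on $m$ orbitals with a random two-body interaction. No form of the strength function is assumed. For a typical single realization, $-\ln W(t)$ is given by the second-order transition sum $\Phi(t)$. For highly excited states at finite filling this holds at any interaction strength, as long as $\Phi\ll m/\ln^{18}m$. Up to the logarithm, this range extends to the lifetime of a single particle, when $W$ is exponentially small in $m$. As consequences, the strength function in the crossover from Breit–Wigner to Gaussian form is an infinitely divisible distribution, and the prefactor of the late exponential decay is found exactly. At strong interaction its logarithm differs from the earlier estimate.

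PACS numbers: 05.45.Mt, 05.30.Fk, 24.10.Cn

---

An excited configuration of a nucleus, a complex atom or a quantum dot decays because the residual interaction couples it to many other configurations. Flambaum and Izrailev [1] studied the return probability $W(t)$ in the two-body random interaction (TBRI) model. They approximated the strength function by the product of a Gaussian and a Lorentzian. They found that the initial decay $\exp(-\Delta_E^2t^2)$ gives way to $\mathcal C\exp(-\Gamma t)$, with

$$
\mathcal C\approx e^{\Gamma^2/\pi\Delta_E^2}\quad(\Gamma\ll\Delta_E),\qquad
\mathcal C\approx\frac{\pi^2\Gamma^2}{8\Delta_E^2}\,e^{\Gamma^2/4\Delta_E^2}\quad(\Gamma\gg\Delta_E).
\tag{1}
$$

Later work used other interpolating shapes, such as the Student and Voigt distributions [2], and explored the power-law tails and relaxation that follow the initial decay [3]. Another approach, going back to Kubo [4], is to exponentiate second-order perturbation theory. It is widely used for fidelity decay [5] and has been refined in Ref. [6], but these treatments give no error bound.

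Exponentially small amplitudes can be controlled by cluster expansions. Wild and Alhambra [7] did this for the return amplitude of local Hamiltonians at short times. For the Sachdev–Ye–Kitaev model at high temperature, Zlokapa [8] introduced an expansion in Wick pairs, combined with a second-moment estimate, and Gamarnik *et al.* [9] found the free energy. These estimates make no use of energy conservation. Carried over to the TBRI model with $m$ orbitals, they stop at $\Delta_E^2t^2\sim m$. At weak interaction this is much earlier than the kinetic time $m/\Gamma$, the lifetime of one particle. That time scale has been studied rigorously in other models, for nonlinear waves [10] and for a weakly interacting Fermi gas [11].

In this Letter we prove the exponentiated formula for the TBRI model up to the kinetic time, apart from a power of $\ln m$. We use the Wick-pair and second-moment scheme of Ref. [8], and we truncate the perturbation series by unitarity, as in Ref. [12]. The new ingredient is a bound on connected diagrams that gains one energy-conservation factor for every Wick pair, up to $m$ pairs. It rests on the Pauli principle.

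We consider $n$ Fermi-particles on $m\ge4$ orbitals with arbitrary energies $\epsilon_s$,

$$
H=H_0+V,\qquad H_0=\sum_s\epsilon_sa_s^+a_s,\qquad V=\sum_{\alpha,\alpha'}V_{\alpha\alpha'}B_\alpha^+B_{\alpha'} .
\tag{2}
$$

Here $\alpha=(p,q)$ with $p<q$, and $B^+_\alpha=a_p^+a_q^+$. The matrix $V_{\alpha\alpha'}$ is real, symmetric and Gaussian, with zero mean and

$$
\overline{V_{\alpha_1\alpha_2}V_{\alpha_3\alpha_4}}=V_0^2(\delta_{\alpha_1\alpha_3}\delta_{\alpha_2\alpha_4}+\delta_{\alpha_1\alpha_4}\delta_{\alpha_2\alpha_3}).
\tag{3}
$$

The system starts in a basis state $|i\rangle$ with occupation numbers $n_s\in\{0,1\}$. With $\hbar=1$,

$$
A(t)=\langle i|e^{iH_0t}e^{-iHt}|i\rangle,\qquad W(t)=|A(t)|^2 .
\tag{4}
$$

Let $\omega_f$ be the unperturbed energy of a basis state $|f\rangle$, counted from that of $|i\rangle$. The average second-order term of $A$ is $-g$, where

$$
g(t)=\int_0^t(t-\tau)K(\tau)\,d\tau,\qquad K(\tau)=\sum_f\overline{|\langle f|V|i\rangle|^2}\,e^{-i\omega_f\tau},
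\tag{5}
$$

and the sum includes $f=i$. We put

$$
\Phi(t)=2\,\mathrm{Re}\,g(t)=\sum_f\overline{|\langle f|V|i\rangle|^2}\;\frac{4\sin^2(\omega_ft/2)}{\omega_f^2}.
\tag{6}
$$

The spectrum enters our error bounds only through $\varrho(t)$, the largest number of orbitals whose energies lie in an interval of length $1/t$. With $L=\ln m$, define

$$
\kappa=V_0^2t^2m^2,\qquad \eta=\kappa\min\{m,\ \varrho L^9\},\qquad \delta=\min\{\eta,\ \kappa L^8\}.
\tag{7}
$$

Below, $c$ and $C$ denote positive absolute constants, and $C$ may change from line to line. Our main result is the following.

*For any single-particle energies, any basis state and any $t>0$ with $\eta\le c$, there is a nonrandom complex number $Z$ such that*

$$
|\ln Z+g(t)|\le Cm\eta^2,\qquad \overline{|A(t)/Z-1|^2}\le C\delta .
\tag{8}
$$

The error is relative, so the result remains informative when $A$ is exponentially small. By Chebyshev's inequality, for $0<\theta\le1/2$,

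$$
|\ln W(t)+\Phi(t)|\le Cm\eta^2+4\theta
\tag{9}
$$

with probability at least $1-C\delta/\theta^2$.

We discuss the consequences before giving the proof. At most of order $m^3\varrho$ two-body transitions have $|\omega_f|\le1/t$. Suppose that a fixed fraction of this number is open to the state $|i\rangle$. Then, for some fixed $c_1>0$,

$$
\Phi(t)\ge c_1V_0^2t^2m^3\varrho(t).
\tag{10}
$$

This gives $\delta\le\eta\le\Phi L^9/(c_1m)$. As $m\to\infty$, Eq. (9) therefore yields, in probability,

$$
\begin{aligned}
\ln W&=-\Phi\,[1+o(1)]+o(1) &&\text{if }\ \Phi=o(m/L^{18}),\\
W&=e^{-\Phi}\,[1+o(1)] &&\text{if }\ \Phi=o(\sqrt m/L^{9}).
\end{aligned}
\tag{11}
$$

There is no separate restriction on the interaction strength.

To evaluate $\Phi$, let $S_+(\tau)=\sum_s(1-n_s)e^{-i\epsilon_s\tau}$ and $S_-(\tau)=\sum_sn_se^{i\epsilon_s\tau}$. The states $|f\rangle$ in which two, one or no particles have moved give

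$$
\frac{K(\tau)}{V_0^2}=\frac14\prod_\pm\left[S_\pm^2(\tau)-S_\pm(2\tau)\right]+(n-1)S_+(\tau)S_-(\tau)+n(n-1).
\tag{12}
$$

At $\tau=0$ the first two terms reproduce the width used in Ref. [1], $\Delta_E^2=\frac14V_0^2n(n-1)(m-n)(m-n+3)$.

As a first example, take $m=2n$ equidistant levels $\epsilon_s=sd$, with bandwidth $\Omega=md$. Let the even orbitals be occupied and let $t\le1/d$. Then $|S_\pm|=|\sin(nd\tau)/\sin(d\tau)|$, and $S_+S_-$ has the phase $d\tau$. With $u(\tau)=\sin^2(\Omega\tau/2)/(\Omega\tau/2)^2$, Eq. (12) gives $\mathrm{Re}\,K=\Delta_E^2[u^2+O(u/m+1/m^2)]$. Hence

$$
\Phi=\Phi_0\,[1+O(1/m)],\qquad \Phi_0=2\Delta_E^2\int_0^t(t-\tau)u^2(\tau)\,d\tau .
\tag{13}
$$

Since $\Phi_0$ is of order $\Delta_E^2\min(t^2,t/\Omega)$ and $\varrho\le2m\min(1,1/\Omega t)$, condition (10) holds. Using $\int_0^\infty x^{-4}\sin^4x\,dx=\pi/3$ and $\int_0^\infty x^{-3}\sin^4x\,dx=\ln2$, we find

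$$
\Phi_0=\Gamma t-\ln\mathcal C+O\!\left(\frac{\Delta_E^2}{\Omega^4t^2}\right),\qquad
\Gamma=\frac{4\pi\Delta_E^2}{3\Omega},\qquad
\ln\mathcal C=\frac{9\ln2}{2\pi^2}\,\frac{\Gamma^2}{\Delta_E^2}.
\tag{14}
$$

In the crossover region, $\Delta_E\sim\Omega$, the short-time condition $\Delta_E^2t^2\lesssim m$ allows one to follow the decay only to $-\ln W\sim\sqrt m$. Equation (11) follows it to any $-\ln W\ll m/L^{18}$.

Next, let $m\to\infty$ at fixed $t$, fixed $\Delta_E$ and fixed filling $0<n/m<1$. Suppose that the energy distributions of the occupied and of the empty orbitals converge. Let $p(d\omega)$ be the distribution of $\omega=\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4$, with two empty and two occupied energies drawn independently from these limits. Now $m\eta^2=O(1/m)$, and Eqs. (8) and (12) give, in probability,

$$
A(t)\to\exp\left[\Delta_E^2\int\frac{e^{-i\omega t}-1+i\omega t}{\omega^2}\,p(d\omega)\right].
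\tag{15}
$$

This is Kolmogorov's formula for an infinitely divisible distribution. Since $A$ is the Fourier transform of the strength function, the latter converges weakly, in probability, to that distribution.

For a centered Gaussian $p$ of variance $\sigma^2$, the limit of $W$ is

$$
W(t)=\exp\left[-\Gamma t\,\mathrm{erf}\frac{\sigma t}{\sqrt2}+\frac{\Gamma^2}{\pi\Delta_E^2}\left(1-e^{-\sigma^2t^2/2}\right)\right],\qquad\Gamma=\frac{\sqrt{2\pi}\,\Delta_E^2}{\sigma}.
\tag{16}
$$

Thus the first expression in Eq. (1) is exact for every ratio $\Gamma/\Delta_E$. The second, with the coefficient $1/4$ and the algebraic factor, results from the assumed shape of the strength function.

The prefactor need not be large. If the Gaussian $p$ has mean $\omega_0$, then $\ln\mathcal C=2\Delta_E^2\int_0^\infty\tau\cos(\omega_0\tau)e^{-\sigma^2\tau^2/2}d\tau$. For $\omega_0\gg\sigma$ this is asymptotic to $-2\Delta_E^2/\omega_0^2$.

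We now prove Eq. (8). Let $\psi_j(t)$ be the term of order $j$ in the Dyson series for $e^{iH_0t}e^{-iHt}|i\rangle$, and let $A_j=\langle i|\psi_j\rangle$. We need two formal power series,

$$
F=\sum_{j,l}\lambda_1^j\lambda_2^l\,\overline{A_jA_l^*},\qquad
\tilde F=\sum_{j,l}\lambda_1^j\lambda_2^l\,\overline{\langle\psi_l|\psi_j\rangle}.
\tag{17}
$$

Each vertex $B^+_\alpha B_{\alpha'}$ has a branch index $\beta$. It equals 1 in the time-ordered factor and 2 in the conjugate factor. In $F$ the two branches act in separate copies of the system.

The average (3) joins the vertices in pairs, which we call *links*. A link $\gamma$ is specified by $\alpha$, $\alpha'$, one of the two terms of Eq. (3), and two branch indices. Its two vertices carry the same four orbital labels, which need not all be distinct. Its eight Fermi operators therefore form four *legs*, each made of one operator from each vertex with a common label. Both series have the form

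$$
\sum_k\frac1{k!}\sum_{\gamma_1,\dots,\gamma_k}I(\gamma_1,\dots,\gamma_k)\prod_{\rm vertices}\lambda_\beta .
\tag{18}
$$

Up to a phase, $I$ is $(V_0^2/2)^k$ times the integral over $[0,t]^{2k}$ of the ordered expectation value of the $2k$ vertices.

A sequence of links is *connected* if it cannot be split into two groups with no common orbital. The vertices are even, and $|i\rangle$ has definite occupation numbers, so $I$ factorizes over connected components. A link is *mixed* if its vertices lie on different branches. The key estimates, valid for $1\le k\le m$, are

$$
\frac1{k!}\sum_{\substack{\text{connected,}\\ \text{containing orbital }s}}|I|\le(C\eta)^k\qquad\text{for }F\text{ and }\tilde F,
\tag{19}
$$

$$
\frac1{k!}\sum_{\substack{\text{connected,}\\ \text{containing a mixed link}}}|I|\le C\delta\,(C\eta)^{k-1}\qquad\text{for }F .
\tag{20}
$$

Both rest on a counting rule. Suppose the links, possibly with extra labels attached, have weights $y(\gamma)\ge0$ with $\sum_{\gamma\ni s}y(\gamma)\le UD_s$ for every $s$, where $D_s\ge1$. Let $D_*$ be the largest sum of $D_s$ over at most $4k$ distinct orbitals. Then

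$$
\frac1{k!}\sum_{\substack{\text{connected,}\\ \text{containing }s}}\ \prod_{\gamma}y(\gamma)\le\frac{(32\,UD_*)^k}{k!}\le\left(\frac{CUD_*}{k}\right)^k .
\tag{21}
$$

To see this, explore the sequence with a queue of orbitals that starts at $s_1=s$. At step $r$, take the $j_r$ unused links containing $s_r$, in their order in the sequence, and append their new orbitals to the queue. There are at most $4k$ steps, so there are at most $2^{5k}$ lists $(j_r)$. For each list, the positions in the sequence can be assigned to the steps in $k!/\prod j_r!$ ways. By the multinomial theorem, $\prod_rD_{s_r}^{j_r}/j_r!\le D_*^k/k!$. Finally, $s_r$ is determined by the links of earlier steps. The normalized weights $y/(UD_{s_r})$ can therefore be summed one link at a time, starting from the last, and each sum is at most 1. This proves Eq. (21).

For Eq. (20) we use parity. In $F$, the integral $I$ vanishes unless each orbital occurs in an even number of operators on each branch. Unmixed links contribute even numbers. Hence a label that occurs only once among the four labels of a mixed link must occur in another mixed link.

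Consider the last mixed link in the exploration. Any label of it that has not been met before occurs twice in it, and the link also contains $s_r$. So it has at most one new label, and its labels can be chosen in at most $Ck^3m$ ways. Let $U'D_{s_r}$ bound the sum of $y$ over these choices. Summing also over the starting orbital and the position of this link, we obtain the bound (21) multiplied by $mkU'/U$.

The integrand of $I$ is at most 1 in modulus. After extracting $(V_0t)^{2k}$ we may thus take $y=D_s=1$, $U=Cm^3$ and $U'=Ck^3m$. The left sides of Eqs. (19) and (20) are then at most $(C\kappa m)^k$ and $C\kappa(C\kappa m)^{k-1}$. This is the short-time estimate, of the type used in Ref. [8], and it settles the case $m\le\varrho L^9$.

For longer times we must use the oscillations. Measure time in units of $t$, which extracts the same factor $(V_0t)^{2k}$. By Wick's theorem for the state $|i\rangle$, the integrand is, up to a fixed sign, a $4k\times4k$ determinant of contractions. For $a_s(\tau)$ on branch $\beta$ and $a^+_{s'}(\tau')$ on branch $\beta'$, in different vertices, the contraction is

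$$
\delta_{ss'}\,e^{-i\epsilon_st(\tau-\tau')}f_s^{\beta\beta'}(\tau-\tau').
\tag{22}
$$

Here $|f|\le1$, and $f$ is constant on each of the intervals $(-1,0)$ and $(0,1)$. Within one vertex the contraction is $-\delta_{ss'}n_s$.

Expand (22) on $(-1,1)$ in the harmonics $e^{-i\pi\nu(\tau-\tau')}$ with integer $\nu$. Let $\nu_s$ be an integer nearest to $\epsilon_st/\pi$. We call $\mu=(s,\nu,\beta,\beta')$ a *mode* if $|\nu-\nu_s|\le m^{12}$. The Fourier coefficients obey

$$
|c_\mu|\le\min\left\{1,\frac{C}{1+|\nu-\nu_s|}\right\}.
$$

Write each contraction as its sum over modes plus a remainder. Between different vertices, the Hausdorff–Young inequality bounds the $L^4$ norm of the remainder by $C(m^{12})^{-1/4}=Cm^{-3}$. Within one vertex the remainder is a constant of modulus at most $C$. This is because $e^{-i(\epsilon_st-\pi\nu_s)\tau}f(\tau)$ has uniformly bounded variation, and hence uniformly bounded symmetric Fourier sums.

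Each mode contributes a matrix of rank one to the matrix of contractions. When the determinant is expanded by linearity in its rows, all terms in which two rows use the same mode vanish. This is where the Pauli principle enters: *each mode is used at most once.*

Expand the surviving determinants over permutations. In each term, every operator has one of three roles. It carries a mode, or it is joined by a remainder to a specified operator of its own vertex, or it is an *open end* of a remainder leading to another vertex. We call this assignment a *dressing* of the links. Every mode in the set $M$ of used modes is carried by exactly two operators.

A dressing with $2q$ open ends arises from at most $q!\le(4m)^q$ terms. Each time variable enters at most four remainders, so the generalized Hölder inequality [13] bounds the integral of their moduli by $(Cm^{-3})^q$. Each open end thus costs $C/m$.

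Call a dressed link *regular* if all eight of its operators carry modes. The time integral at each of its vertices is at most $\varphi(J)=2/(1+|J|)$ in modulus, where $J$ is the signed sum of the four integers $\nu$ at that vertex. Altogether,

$$
|I|\le(V_0t)^{2k}\sum_{\rm dressings}\ \prod_{\mu\in M}|c_\mu|\ \prod_\gamma x(\gamma).
\tag{23}
$$

Here $x=\varphi(J)\varphi(J')$ for a regular link, $x=C/m$ for a link with an open end, and $x=C$ otherwise.

Because the modes in $M$ are distinct, $\prod_M|c_\mu|$ is a probability. It equals $\mathrm{Prob}(M\subset R)$, where the auxiliary random set $R$ contains each mode independently with probability $|c_\mu|$.

Arrange the modes in a table with rows $s$ and columns $\nu$, at most four in each cell. Rows and columns are both called *lines*, and there are fewer than $m^{14}$ nonempty lines. At most $4\varrho$ orbitals share a value of $\nu_s$. The sums of $|c_\mu|$ along a row and along a column are therefore at most

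$$
b_{\rm r}=C_0L,\qquad b_{\rm c}=C_0\varrho L,
\tag{24}
$$

respectively, with an absolute constant $C_0\ge14$.

Let $N_s$ and $N'_\nu$ be the numbers of elements of $R$ in row $s$ and in column $\nu$. Put $G=8e^4$. Call a row *heavy* if $N_s>Gb_{\rm r}$, and a column heavy if $N'_\nu>Gb_{\rm c}$. Let $h$ be the number of elements of $R$ lying in at least one heavy line, and define

$$
w_\mu=\max\left\{1,\ \frac{N_s}{Gb_{\rm r}},\ \frac{N'_\nu}{Gb_{\rm c}}\right\}.
\tag{25}
$$

Heavy lines are so rare that the average over $R$ satisfies

$$
\Big\langle e^h\prod_{\mu\in R}w_\mu\Big\rangle_R\le2 .
\tag{26}
$$

To prove this, assign each of the $h$ elements to a heavy line that attains the maximum in (25). All other elements have $w_\mu=1$. Suppose the heavy line $\ell$, with bound $b_\ell$ from (24), contains $N_\ell$ elements of $R$ and is assigned $j_\ell$ of them. Then $\sum j_\ell=h$ and $\sum N_\ell\le2h$. Since $N^j\le j!\,e^N$,

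$$
e^h\prod_{\mu\in R} w_\mu\le e^{3h}\prod_\ell\frac{j_\ell!}{(Gb_\ell)^{j_\ell}} .
$$

Now sum over all possible assignments. For given lines and numbers $j_\ell$, the probabilities that the disjoint assigned sets lie in $R$ add up to at most $\prod b_\ell^{j_\ell}/j_\ell!$. There are at most $2h/(Gb_{\rm r})$ heavy lines, and $m^{14}\le e^{b_{\rm r}}$, so the lines can be chosen in at most $e^h$ ways. The numbers $j_\ell$ can be chosen in at most $4^h$ ways. The average is therefore at most $\sum_{h\ge0}(4e^4/G)^h=2$.

For fixed $R$, give each dressed link whose modes lie in $R$ the weight

$$
y(\gamma)=x(\gamma)\prod w_\mu^{-1/2},
$$

with one factor for each operator that carries a mode. For a dressing with $M\subset R$, the factors $w^{-1/2}$ of all links multiply to $\prod_Mw_\mu^{-1}$. Hence $\prod x\le\prod_Rw_\mu\prod y$. We may now drop all conditions relating the dressings of different links and apply Eq. (21). It remains to find $U$.

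Put $D_s=Gb_{\rm r}(1+N_s)$ and $D=\sum_sD_s$. Summing $w^{-1/2}$ over the mode of one operator with label $s$ gives at most $D_s^{1/2}$. A leg with label $s$ thus gives at most $D_s$, and a leg with a free label gives at most $D$. The links containing $s$ are of three kinds.

(i) *Regular links.* The leg with label $s$ and two other legs give $D_sD^2$. The fourth leg is summed first, with the other three held fixed. For given frequencies $\nu,\nu'$ of its operators, there are at most $4\min(N'_\nu,N'_{\nu'})$ choices of its label and modes, because both modes lie in one row. Each choice has weight at most $Gb_{\rm c}/(N'_\nu N'_{\nu'})^{1/2}$, so together they give at most $4Gb_{\rm c}$. The sums of $\varphi(J)$ over $\nu$ and of $\varphi(J')$ over $\nu'$ are each at most $CL$, since there are fewer than $m^{14}$ columns. The total is at most $CD_sD^2\varrho L^3$. In this step energy conservation has replaced a factor $m$ by $\varrho$.

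(ii) *Links with an open end.* These give at most $CD_sD^3/m$.

(iii) *All other links.* These contain a remainder within one vertex. The two legs it joins have the same label, and together they have at most two operators carrying modes. They count as a single leg, so the total is at most $CD_sD^2$.

For any set $S$ of orbitals, $\sum_{s\in S}N_s\le Gb_{\rm r}|S|+h$, and so $\sum_{s\in S}D_s\le CL^2(|S|+h)$. The last mixed link has a sum at most $Ck^3m\,D_s\max_{s'}D_{s'}^3$. Since $k\le m$, we can take

$$
U=Cm^2\varrho L^7\Big(1+\frac hk\Big)^3,\qquad
U'=Ck^6mL^6\Big(1+\frac hk\Big)^3,\qquad
\frac{D_*}k\le CL^2\Big(1+\frac hk\Big).
\tag{27}
$$

Insert these into Eq. (21), use $(1+h/k)^{4k}\le4^{4k}e^h$, and average over $R$ with Eq. (26). The left sides of Eqs. (19) and (20) are at most $(C\kappa\varrho L^9)^k$ and $C\kappa L^8(C\kappa\varrho L^9)^{k-1}$. This settles the case $m>\varrho L^9$ and proves both estimates.

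Next we sum the diagrams. For a set $S$ of orbitals, let $\zeta(S)$ be the sum of the connected terms of (18) that have $1\le k\le m$ and involve exactly the orbitals of $S$. Let $\Xi(\lambda_1,\lambda_2)$ be the sum of $\prod\zeta(S)$ over all families of disjoint sets. This polynomial agrees with the corresponding series (17) up to total degree $2m$.

We use the Kotecký–Preiss theorem [14] in the following form. If $\sum_{S\ni s}|\zeta(S)|e^{|S|}\le1$ for every $s$, then $\Xi\ne0$, the cluster series for $\ln\Xi$ converges, and $|\partial\ln\Xi/\partial\zeta(S)|\le e^{|S|}$. The condition is convex, so any two families satisfying it obey

$$
|\ln\Xi[\zeta]-\ln\Xi[\zeta']|\le\sum_S|\zeta(S)-\zeta'(S)|\,e^{|S|}.
\tag{28}
$$

By Eq. (19) and $|S|\le4k$, the condition holds for $|\lambda_1|,|\lambda_2|\le\lambda_0$, where $\lambda_0^{-2}=C\eta$. We choose $c$ so that $\lambda_0\ge2$. Taking $\zeta'=0$ gives $|\ln\Xi|\le m$ in this domain. By Cauchy's estimate, the coefficient of $\lambda_1^j\lambda_2^l$ in $\Xi$ is at most $e^m\lambda_0^{-j-l}$ in modulus.

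For the series $F$, define $Z=\Xi(1,0)$, so that $e^{-m}\le|Z|\le e^m$. The function $\ln\Xi(\lambda,0)$ is even, and its leading term is $-g\lambda^2$. Cauchy's estimate gives

$$
|\ln Z+g|\le m\sum_{k\ge2}\lambda_0^{-2k}\le Cm\eta^2,
$$

which is the first part of Eq. (8).

For the second part, let $\hat A=\sum_{j\le m}A_j$, and let $\Xi_0$ be defined like $\Xi$ but without mixed links. Omitting these links amounts to averaging the two branches independently. By the coefficient bound, the quantities $\overline{\hat A}$, $\overline{|\hat A|^2}$ and $|\overline{\hat A}|^2$ differ from $Z$, $\Xi(1,1)$ and $\Xi_0(1,1)$, respectively, by at most $(C\eta)^{m/2}$. Equations (20) and (28) give $|\ln\Xi(1,1)-\ln\Xi_0(1,1)|\le C\delta$. Since $\delta\le c$, it follows that

$$
\overline{|\hat A/Z-1|^2}\le C\delta+(C\eta)^{m/2}.
\tag{29}
$$

Finally, we bound the omitted orders. Duhamel's formula and unitarity give

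$$
|A-\hat A|\le\|V\|\int_0^t\|\psi_m(t')\|\,dt'.
$$

For $t'\le t$ we have $\varrho(t')\le2(t/t')\varrho(t)$, and hence $\eta(t')\le2\eta(t)$. The coefficient bound for $\tilde F$, with $j=l=m$, then gives $\overline{\|\psi_m(t')\|^2}\le(C\eta)^m$.

The interaction is linear in a vector $\xi$ of $\mathcal N\le m^4$ independent standard Gaussian variables, and $\|V\|\le CV_0m^2|\xi|$. For a homogeneous polynomial $P(\xi)$ of degree $2m$, radial integration gives $\overline{|\xi|^2P}=(\mathcal N+2m)\overline P$. Taking $P=\|\psi_m\|^2$, we obtain

$$
\overline{|(A-\hat A)/Z|^2}\le C\kappa m^6(C\eta)^m .
\tag{30}
$$

Recall that $m\ge4$ and $\eta\le\kappa m$. For small enough $c$, the right side of (30) and the last term of (29) are both at most $C\kappa\le C\delta$. This completes the proof of Eq. (8).

The finite size of the system limits any such decay law. The long-time average of $W$ is at least the inverse dimension of the Hilbert space, and so at least $2^{-m}$. The function $e^{-\Phi}$ reaches this level at $\Phi\sim m$, and the range in Eq. (11) falls short of it only by a power of $\ln m$. We have not optimized this power or evaluated the constants, so the bounds are asymptotic rather than numerical.

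The logarithms remove the long-time gain if the ratio of the single-particle width to the bandwidth is kept fixed as $m\to\infty$. Only the range $\Delta_E^2t^2\lesssim m$ then remains. For dilute systems, or for states near the ground state, Eq. (8) still holds, but condition (10) may fail and the useful range is shorter. The long-time estimate relies on Fermi statistics, and we make no claim for qubit models.

In conclusion, we have proved that a highly excited basis state in the TBRI model, with a finite fraction of its resonant transitions open, decays as $\exp[-\Phi(t)]$ to logarithmic accuracy. The law holds for a typical single realization, at any interaction strength, and up to the single-particle lifetime divided by a power of $\ln m$. It confirms the passage from Gaussian to exponential decay predicted in Ref. [1]. It also replaces the assumed strength function by the distribution (15), and gives the exact prefactors in Eqs. (14) and (16).

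---

[1] V. V. Flambaum and F. M. Izrailev, Phys. Rev. E **64**, 026124 (2001).

[2] F. Borgonovi, F. M. Izrailev, L. F. Santos, and V. G. Zelevinsky, Phys. Rep. **626**, 1 (2016), and references therein.

[3] M. Schiulaz, E. J. Torres-Herrera, and L. F. Santos, Phys. Rev. B **99**, 174313 (2019).

[4] R. Kubo, J. Phys. Soc. Jpn. **17**, 1100 (1962).

[5] T. Gorin, T. Prosen, and T. H. Seligman, New J. Phys. **6**, 20 (2004). For echoes in two-body ensembles, see I. Pižorn, T. Prosen, and T. H. Seligman, Phys. Rev. B **76**, 035122 (2007).

[6] D. M. Long, D. Hahn, M. Bukov, and A. Chandran, arXiv:2306.16457.

[7] D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023).

[8] A. Zlokapa, arXiv:2604.21089.

[9] D. Gamarnik, F. Pernice, A. Schmidhuber, and A. Zlokapa, arXiv:2605.02768.

[10] J. Lukkarinen and H. Spohn, Invent. Math. **183**, 79 (2011).

[11] P. S. Madsen, P. T. Nam, H. Spohn, and M.-B. Tran, arXiv:2605.13499.

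[12] L. Erdős and H.-T. Yau, Commun. Pure Appl. Math. **53**, 667 (2000).

[13] H. Finner, Ann. Probab. **20**, 1893 (1992). On a product of probability spaces, if each variable enters at most four of the functions $F_j$, then $\int\prod_j|F_j|\le\prod_j\|F_j\|_4$.

[14] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 5.
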